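# Sharp minimax rates for private signal detection in regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the minimax separation rate for detecting an $s$-sparse coefficient vector in $d$-dimensional regression under central differential privacy. With $n$ observations and $t=1+1/(n\epsilon^2)$, the squared rate is $\frac sn\log(1+\sqrt{dt}/s)+\frac tn$ for linear regression with an unknown error law and for binary generalised linear models (GLMs). For GLMs with three or more response values, it is the smaller of this quantity and $\sqrt{t/n}$. This closes the cubic logarithmic gap of Hung (2026) under the same model assumptions, and removes the restriction to small signals made there. It also gives the exact rate of private Gaussian mean testing. The main tool is a fixed-point reweighting that gives a multi-affine statistic bounded sensitivity while nearly preserving its mean.

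## 1 Introduction

Signal detection asks whether a regression coefficient $\beta\in\mathbb R^d$ vanishes:
$$H_0:\beta=0\qquad\text{against}\qquad H_1:\|\beta\|_2\ge r,\ \|\beta\|_0\le s. \tag{1}$$
When the $n$ observations describe individuals, one may require the decision to be $(\epsilon,\delta)$-differentially private (DP; Dwork et al., 2006). The cost of this requirement is measured by the smallest radius $r^*$ at which a private test succeeds.

Hung (2026) located $r^*$ within logarithmic factors. Put
$$t:=1+\frac1{n\epsilon^2},\qquad \rho_{\rm H}^2:=\frac{\min\{\sqrt{Dt},s\}+t}{n},\qquad \ell:=1+\log\{(n+1)(d+1)(1+\epsilon^{-1})\}.$$
The main theorem there states that $\rho_{\rm H}\lesssim r^*\lesssim\ell^3\rho_{\rm H}$ when $\ell^3\rho_{\rm H}$ is small. Here $D=d$ for linear and binary regression. For other GLMs $D=d\wedge n$, and the alternative is confined to a small ball around zero.

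Sharper concentration bounds alone seem unlikely to close this gap. The influence of a record on the usual quadratic statistic is roughly Gaussian, so the $1/\epsilon$ most influential records exceed a typical one by a factor of about $\sqrt{\log(n\epsilon)}$. We therefore use statistics that differ from the quadratic one even on typical data.

### 1.1 Contributions

- We find $r^*$ up to constants in all the models of Hung (2026), under a weaker sample size condition. One pure-DP test attains the rate for all $s$ at once.
- For GLMs with at least three response values, the rate holds with no upper bound on $\|\beta\|_2$.
- We introduce a fixed-point statistic with sensitivity two, and compute its mean for sub-Gaussian designs with unknown covariance and dependent coordinates.

The upper bounds are the new part. The lower bounds follow from estimates in Hung's appendix, whose logarithmic term we retain.

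### 1.2 Related work

**Non-private regression testing.** The expression $s\log(1+\sqrt d/s)$ governs sparse detection in the Gaussian sequence model (Baraud, 2002; Collier et al., 2017) and in regression with independent covariates (Ingster et al., 2010; Carpentier et al., 2022). Our rate replaces $d$ by $dt$ and adds $t$.

**Private and robust mean testing.** Canonne et al. (2020) and Narayanan (2022) privatise the quadratic statistic by Lipschitz extension, and the latter is optimal up to logarithmic factors. Such factors also remain in robust mean testing (Canonne et al., 2023). Chaudhuri et al. (2024) downweight the influential records of a U-statistic in a single pass, whereas our weights solve a self-consistent equation. To our knowledge, Hung (2026) has the best earlier bounds for regression and for sparse means.

**Sharp private rates.** Bounded-difference statistics give constant-factor rates for discrete distributions (Acharya et al., 2018) and smooth densities (Kim, 2026). We follow this strategy; the difficulty is to find such statistics in high dimensions.

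**Borrowed techniques.** The $\tanh$ transformation and the use of bounded functions of projections come from Hung (2026). Our analysis of one inserted record is a cavity argument (Mézard et al., 1987). Our normal approximation is a second-order Poincaré inequality in the sense of Chatterjee (2009). We also use the complex products of McLeish (1974), an extension by deletion in the spirit of Raskhodnikova and Smith (2016), and a sign-change argument in the spirit of Shaked (1980).

### 1.3 Organisation and notation

Section 2 states the results, Section 3 gives the lower bounds, and Section 4 constructs the tests. Section 5 lists open questions. The longer proofs are in the appendices.

We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_p$ for $\ell_p$ norms, and $\|\cdot\|_{L^p}$ for moment norms. The symbol $\circ$ is the entrywise product, $v_S$ is the restriction of $v$ to $S$, and scalar functions act entrywise. The constants $c,C$, and those hidden in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on the fixed model constants.

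## 2 Problem setup and main results

We observe i.i.d. pairs $(X_i,Y_i)_{i=1}^n$. The models are those of Hung (2026).

**Assumption 1 (Covariates).** The law of $X$ is unknown, with $\mathbb EX=0$, $\underline\lambda I\preceq\mathbb EXX^\top\preceq\overline\lambda I$ and $\|X\|_{\psi_2}\le C_X$. The constants $0<\underline\lambda\le\overline\lambda$ and $C_X\ge\sqrt{8\underline\lambda/3}$ are fixed.

### 2.1 Model classes

**Linear regression.** Here $Y=X^\top\beta+\xi$. The error is independent of $X$, and its unknown law satisfies $\mathbb P(|\xi|\le M_\xi)\ge p_\xi$ for fixed $M_\xi>0$ and $p_\xi\in(0,1)$.

**Generalised linear models.** Fix a non-degenerate one-parameter natural exponential family whose natural parameter space is open. Given $X$, the response has natural parameter $\vartheta(\gamma+X^\top\beta)$. The unknown intercept $\gamma$ lies in a compact interval $\Gamma$ with non-empty interior. The map $\vartheta$ is monotone on $\mathbb R$. On an open interval containing $\Gamma$, it is $C^3$ with $|\vartheta'|$ bounded away from zero. We call the GLM *binary* if the response has two support points, and *non-binary* otherwise.

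### 2.2 Preliminaries on differential privacy

A randomised test $\phi$ is $(\epsilon,\delta)$-DP if $\mathbb P\{\phi(\mathcal D)=b\}\le e^\epsilon\mathbb P\{\phi(\mathcal D')=b\}+\delta$ for $b\in\{0,1\}$ whenever $\mathcal D$ and $\mathcal D'$ differ in one record. A statistic has *sensitivity* $L$ if replacing one record moves it by at most $L$. Adding $\operatorname{Lap}(L/\epsilon)$ noise to it and thresholding gives an $(\epsilon,0)$-DP test. Privacy parameters add when tests are combined.

### 2.3 Minimax separation rates

The *risk* of a test of (1) is the sum of its worst-case type-I and type-II errors over the model class $\mathcal P$. Let $r^*$ be the infimum of the $r$ for which some $(\epsilon,\delta)$-DP test has risk at most $1/3$. Define
$$\rho^2:=\frac sn\log\Big(1+\frac{\sqrt{dt}}s\Big)+\frac tn,\qquad
\rho_{\mathcal P}:=\begin{cases}\rho&\text{for linear regression and binary GLMs},\\ \rho\wedge(t/n)^{1/4}&\text{for non-binary GLMs}.\end{cases}$$

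**Theorem 1.** *Fix $c_\delta>0$ and a model class $\mathcal P$. There is $c>0$ such that, if $1\le s\le d$, $\epsilon>0$, $0\le\delta\le c_\delta\epsilon$ and $\rho_{\mathcal P}\log(en)\le c$, then*
$$r^*\asymp\rho_{\mathcal P}.$$
*The upper bound is attained by an $(\epsilon,0)$-DP test that does not depend on $s$.*

Since $\rho_{\mathcal P}\lesssim\ell^{1/2}\rho_{\rm H}$, our sample size condition holds whenever $\ell^3\rho_{\rm H}$ is small. It also forces $n$ to exceed a large constant, which we assume throughout.

Privacy moves the boundary between the sparse and dense regimes from $\sqrt d$ to $\sqrt{dt}$. For $s\ge d\wedge\sqrt{dt}$ no logarithm is needed:
$$\rho\asymp\frac{d^{1/4}}{n^{1/2}}+\frac{d^{1/4}}{n^{3/4}\epsilon^{1/2}}+\frac1{n\epsilon}.$$
For $s\le d^{1/3}$, we have instead $\rho\asymp\sqrt{s\log(ed)/n}+1/(n\epsilon)$.

**Corollary 2.** *Given $n$ draws from $N(\beta,I_d)$ with $\|\beta\|\le1$, the private separation rate for (1) is of order $\rho$, provided $\delta\le c_\delta\epsilon$ and $\rho\log(en)\le c$.*

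## 3 Lower bounds

The next statement combines Proposition 4 of Hung (2026) with the constructions in Appendices A.3 and F.1 of that paper.

**Proposition 3 (Hung, 2026).** *For each model above, including that of Corollary 2, there are constants $r_0,c,C>0$ with the following property. For $0<r\le r_0$, set $\tau=Ce^{-c/r^2}$ and*
$$\mathsf K=Bnr^4+\frac{s^2}d\Big\{\cosh\Big(\frac{Cnr^2}s\Big)-1\Big\},\qquad \mathsf H=\min\{Cnr,\sqrt{n\mathsf K}+n\tau\},$$
*where $B=C$ for non-binary GLMs and $B=0$ otherwise. Against $s$-sparse alternatives of norm $r$, every $(\epsilon,\delta)$-DP test has risk at least*
$$\tfrac12\max\{1-\sqrt{\mathsf K}-n\tau,\ 0.9e^{-10\epsilon\mathsf H}-10\delta\mathsf H\}.$$

*Proof of the lower bounds in Theorem 1 and Corollary 2.* Let $\rho_1^2=\frac sn\log(1+\sqrt{dt}/s)$, replaced by its minimum with $\sqrt{t/n}$ in the non-binary case. Then $\rho_{\mathcal P}\asymp\rho_1+\sqrt{t/n}$.

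Take $r=b\rho_1$ for a small constant $b$. The sample size condition gives $\tau\le n^{-2}$. We have $\cosh(\lambda x)-1\le\lambda^2(\cosh x-1)$ for $0\le\lambda\le1$, and $\cosh\log(1+x)-1\le x^2/2$. Hence $\mathsf K\lesssim b^4t$.

If $t\le2$, the first term in the maximum makes the risk exceed $1/3$. This suffices because $\sqrt{t/n}\lesssim\rho_1$ in that case.

If $t>2$, then $\epsilon\le1$ and $\epsilon\sqrt{nt}\le\sqrt2$. So $\epsilon\mathsf H\lesssim b^2+1/n$, and the second term makes the risk exceed $1/3$. The same holds at $r=b\sqrt{t/n}$, where $\epsilon\mathsf H\le C\epsilon nr\lesssim b$. ∎

## 4 Upper bounds

### 4.1 A symmetrising reduction

**Definition 1.** A *tilted law* on $\mathbb R^d$ is $P=(1+h)\nu$, where $\nu$ is symmetric, $\mathbb E_\nu e^{\langle v,Z\rangle}\le e^{\|v\|^2/2}$ for all $v$, and $h$ is odd with $|h|\le1/2$. From now on,
$$\mu:=\mathbb E_PZ,\qquad r:=\|h\|_{L^2(\nu)},\qquad\text{so that }\|\mu\|\le r.$$
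For fixed constants $c_0,C_0>0$, we call $P$ an *$s$-alternative* if $r>0$, $\|h\|_{L^p(\nu)}\le C_0\sqrt p\,r$ for all $p\ge2$, and $\|\mu_S\|\ge c_0r$ for some $S$ with $|S|\le s$.

Split the sample into pairs $(X,Y),(X',Y')$. For each pair, draw a sign $\sigma$ with conditional mean $(\tanh Y-\tanh Y')/4$. Put $Z=\sigma(X-X')/C'$, with $C'$ a large multiple of $C_X$.

**Lemma 4.** *The law of $Z$ is tilted. If $\beta=0$, then $h=0$. If $0<\|\beta\|_0\le s$, it is an $s$-alternative with $r\asymp\|\beta\|\wedge1$.*

The proof is in Appendix A.1. Halving the sample affects only constants, so we work with $n$ draws $Z_1,\dots,Z_n$ from a tilted law. Attach to each $Z_k$ independent auxiliary variables: $\upsilon_k$ with density $(1+\upsilon)/2$ on $[-1,1]$, and $y_k$ uniform on $[0,1]$. A *record* now means a triple $(Z_k,\upsilon_k,y_k)$. The *gap* of a statistic $f$ is
$$\Delta(f):=\mathbb E_Pf-\mathbb E_\nu f.$$

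**Lemma 5.** *Let $(f_\iota)$ be countably many statistics of sensitivity 2, and let $x_\iota\ge1$ satisfy $\sum_\iota e^{-x_\iota}\lesssim1$. There is an $(\epsilon,0)$-DP test that rejects with probability at most $1/20$ when $h=0$, and at least $19/20$ when $\Delta(f_\iota)\ge C\sqrt{n(t+x_\iota)}$ for some $\iota$.*

*Proof.* Multiplying each $Z_k$ by an independent uniform sign produces a sample from $\nu$. Let $F_\iota$ be $f_\iota$ on the original sample minus $f_\iota$ on this one. It has sensitivity 4 and mean $\Delta(f_\iota)$. By McDiarmid's inequality and a union bound, with probability at least $39/40$ we have $|F_\iota-\Delta(f_\iota)|\le C_1\sqrt{nx_\iota}$ for all $\iota$. Reject when
$$\sup_\iota\{F_\iota-C_1\sqrt{nx_\iota}\}+\operatorname{Lap}(4/\epsilon)>C_1/\epsilon.$$
The supremum has sensitivity 4, which gives privacy. For large $C_1$, the error bounds follow from the Laplace tail and $1/\epsilon\le\sqrt{nt}$. ∎

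It remains to construct statistics with large gaps.

### 4.2 A penalised projection test

For an integer $a\ge0$, let $d_a:=1\vee de^{-c_2a^2}$. Think of $d_a$ as the number of null coordinates that survive thresholding at level $a$. Define
$$f_a:=\max_{u\in\mathbb R^d}\Big\{\sum_{k=1}^n\upsilon_k\sin\langle Z_k,u\rangle-\operatorname{pen}(u)\Big\},\qquad \operatorname{pen}(u):=a\sqrt n\|u\|_1+K\sqrt{nd_a}\,\|u\|^2.$$
This statistic has sensitivity 2.

**Proposition 6.** *There are constants $c_2,K>0$ and $c_1\in(0,1)$ for which the following holds. Suppose that $d_a=1$, or that $d\le n^3$ and $d_a\le c_1n$. Let $P$ be an $s$-alternative, and suppose some set $T$ satisfies $\|\mu_T\|\ge c_0r/2$ and $\sqrt n|\mu_j|\ge12a$ for all $j\in T$. Then*
$$\Delta(f_a)\ge c\sqrt n\,\min\{\sqrt n\,r,\ nr^2/\sqrt{d_a}\}-C\sqrt n.$$

The proof, in Appendix A.2, shifts the null maximiser towards the signal. When $d_a$ exceeds $n$, the maximiser overfits and a different construction is needed.

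### 4.3 Fixed-point tests

Take $q\ge2$ consecutive blocks of indices $B_1,\dots,B_q$, each of size $n_0=\lfloor n/q\rfloor$, and ignore the remaining records. Consider
$$\Phi(w)=F(w_1Z_1,\dots,w_nZ_n),$$
where $F$ is affine in each argument, symmetric within blocks, and changes sign when all arguments in any one block are negated.

Call the dataset *good* if $\|\nabla^2\Phi\|\le1/2$ on $[-2,2]^n$. For good data, the contraction mapping theorem gives a unique solution, smooth in $y$, of
$$w=y\circ\cos g,\qquad g=\nabla\Phi(w). \tag{2}$$
Thus each record is weighted according to its influence on the weighted statistic itself. Set
$$f:=\Phi(w)-\langle w,g\rangle+\sum_ky_k\sin g_k.$$
On differentiating, the terms involving derivatives of $w$ and $g$ cancel by (2). This leaves
$$\partial f/\partial y_k=\sin g_k. \tag{3}$$

Let $\mathcal D_{-I}$ be the dataset with $(Z_k,y_k)$ replaced by $(0,0)$ for $k\in I$; we call this *deleting* $I$. For arbitrary data, define
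$$\hat f(\mathcal D):=\min\{f(\mathcal D_{-I})+|I|:\ \mathcal D_{-I}\text{ is good}\}.$$

**Lemma 7.** *The statistic $\hat f$ has sensitivity 2, satisfies $|\hat f|\le n$, and equals $f$ on good datasets.*

*Proof.* Deletion preserves goodness, because it passes to a principal submatrix of the Hessian. If $y_k=0$, then $w_k=0$ and $f$ does not depend on $Z_k$. By (3), deleting one record from a good dataset therefore moves $f$ by at most 1. Since $f=0$ when every record is deleted, the last two claims follow. If $\mathcal D$ and $\mathcal D'$ differ at $k$ and $I$ is optimal for $\mathcal D$, then the choice $I\cup\{k\}$ gives $\hat f(\mathcal D')\le\hat f(\mathcal D)+2$. ∎

We apply this construction twice. With $q=2$ and a large constant $K'$, let $\hat f_{\rm dense}$ correspond to
$$\Phi(w)=\frac1{K'\sqrt{nd}}\Big\langle\sum_{k\in B_1}w_kZ_k,\sum_{k\in B_2}w_kZ_k\Big\rangle. \tag{4}$$
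For even $q$ and $\kappa>0$, let $\hat f_{q,\kappa}$ correspond to
$$\Phi(w)=\kappa^{-q/4}\sqrt{\frac nd}\,\sum_{j=1}^d\prod_{b=1}^q\operatorname{Im}\Pi_{bj}(w),\qquad \Pi_{bj}(w):=\prod_{k\in B_b}\Big(1+\frac{\mathrm i\kappa w_kZ_{kj}}{\sqrt{n_0}}\Big). \tag{5}$$
In (5), each factor $\operatorname{Im}\Pi_{bj}$ is of order $\kappa$ at a null coordinate, and of order one when $\sqrt{n_0}|\mu_j|\approx1/\kappa$. The product therefore acts as a threshold while remaining multi-affine.

**Proposition 8.** *There are constants $K',q_0,\kappa_0$ such that the following hold for every $s$-alternative.*

*(a) If $c_1n\le d\le n^3$, then*
$$\Delta(\hat f_{\rm dense})\ge c\,nr^2\sqrt{n/d}-C(r\sqrt n\log n+1).$$

*(b) Let $q\ge q_0$ be even, $\kappa\le\kappa_0$ and $n\kappa^{-2q}\le d\le n^3$. If at least $\kappa^3n_0r^2$ coordinates satisfy $1\le\kappa\sqrt{n_0}|\mu_j|<2$, then*
$$\Delta(\hat f_{q,\kappa})\ge\kappa^{-q/8}\,nr^2\sqrt{n/d}-C(r\sqrt n\log n+1).$$

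The proof is in Appendix B. The main concern is that skewness in the law of $g_k$ could cancel the signal in (3). The uniform weights $y_k$ let us rule this out. Since $y_k=0$ erases $Z_k$, derivatives in $y$ alone control the fluctuations due to the design.

### 4.4 Response marginal test

For a non-binary GLM, cut the real line at two non-atoms into intervals $I_1<I_2<I_3$, each of positive response probability. Let $\pi(\eta)\in\mathbb R^3$ list their probabilities at natural parameter $\eta$. Let $\hat\pi$ list the empirical frequencies of the responses. Reject when
$$n\min_{a\in\Gamma}\|\hat\pi-\pi(\vartheta(a))\|+\operatorname{Lap}(2/\epsilon)>C\sqrt{nt}.$$

**Proposition 9.** *This test is $(\epsilon,0)$-DP, and its type-I error is at most $1/20$. Its type-II error is at most $1/20$ whenever $\|\beta\|\wedge1$ exceeds a large constant times $(t/n)^{1/4}$.*

The proof is in Appendix C. Appendix D combines the tests and completes the proof of Theorem 1.

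## 5 Discussion

The rates depend on the privacy level only through $t$, and adapting to sparsity costs only a constant. Two questions remain. First, the statistics of Sections 4.2 and 4.3 involve non-convex or combinatorial optimisation, so the computational questions of Hung (2026) stay open. Second, the factor $\log(en)$ in the sample size condition is used to absorb the remainder in Proposition 8. We have not shown that it can be dropped.

## Appendix A Technical details of the reduction and the penalised test

### A.1 Proof of Lemma 4

Let $\nu$ be the law of $\tilde X=(X-X')/C'$, and let $h(\tilde X)=\mathbb E[\sigma\mid\tilde X]$. Swapping the two observations shows that $\nu$ is symmetric and $h$ is odd. Hence $Z$ has law $(1+h)\nu$, and $\mu=\mathbb E[X\tanh Y]/(2C')$.

Let $m(a)=\mathbb E[\tanh Y\mid X^\top\beta=a]$. By Hung (2026, Appendix B.1), $m$ is monotone, and on a fixed interval around zero its absolute difference quotients lie between two positive constants. Thus $|m(a)-m(0)|\asymp|a|\wedge1$.

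Put $b=\|\beta\|\wedge1$. Jensen's inequality gives $\|h\|_{L^p}\le\|m(X^\top\beta)-m(0)\|_{L^p}\lesssim\sqrt p\,b$. For $\beta\ne0$, let $V=X^\top\beta/\|\beta\|$ and $S=\operatorname{supp}\beta$. Then
$$r\ge\|\mu_S\|\gtrsim\big|\mathbb E[V\{m(\|\beta\|V)-m(0)\}]\big|\gtrsim b\,\mathbb E[|V|(|V|\wedge1)]\gtrsim b,$$
where the last step is the Paley–Zygmund inequality. ∎

### A.2 Proof of Proposition 6

In this subsection $X_k$ denotes i.i.d. draws from $\nu$, and $\Lambda=K\sqrt{nd_a}$. Implicit constants do not depend on $K$.

**Lemma 10.** *Let $(X_k,e_k)$ be i.i.d., with $e_k$ symmetric given $X_k$. Suppose that $|e_k|\le1$, or that $d\le n^3$ and $\|e_k\|_{L^p}\lesssim p$ for all $p\ge 2$. If $c_2$ is small enough, every 1-Lipschitz $\chi$ satisfies*
$$\mathbb E\sup_u\Big\{\sum_ke_k\chi(\langle X_k,u\rangle)-\tfrac12\operatorname{pen}(u)\Big\}\lesssim\Lambda/K^2.$$

*Proof.* We use the contraction inequality with an offset (Meir and Zhang, 2003). It says that if $\sigma_k$ are uniform signs and $|\phi_k(u)-\phi_k(u')|\le|\psi_k(u)-\psi_k(u')|$, then for any function $A$,
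$$\mathbb E\sup_u\{A(u)+\textstyle\sum_k\sigma_k\phi_k(u)\}\le\mathbb E\sup_u\{A(u)+\sum_k\sigma_k\psi_k(u)\}.$$
So we may take $\chi$ to be the identity. The supremum then equals $\frac n{2\Lambda}\sum_j(|S_j|-a/2)_+^2$, where $S=n^{-1/2}\sum_ke_kX_k$.

If $|e_k|\le1$, then $S_j$ is sub-Gaussian and each summand has mean $O(e^{-c_2a^2})$. In the other case, $S_j$ is conditionally sub-Gaussian with variance proxy $n^{-1}\sum_ke_k^2X_{kj}^2$. By the Rosenthal and Markov inequalities, this proxy exceeds a constant with probability $O(n^{-6})$. Since $\mathbb ES_j^4\lesssim1$, that event adds $O(n^{-3})$ per summand. In both cases the total is $O(nd_a/\Lambda)=O(\Lambda/K^2)$. ∎

*Coupling.* We may write $Z_k=\sigma_kX_k$, where $\sigma_k$ is a sign with conditional mean $h_k:=h(X_k)$. Given $X_k$, the product $\sigma_k\upsilon_k$ has density $(1+h_kx)/2$ on $[-1,1]$. By the quantile transform it can be written $Q_k(\zeta_k)$, where $\zeta_k$ is uniform on $[-1,1]$ and
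$$Q_k(\zeta)=\zeta+h_k\{1-Q_k(\zeta)^2\}/2.$$
Let $Q_k^{\rm e}$ and $Q_k^{\rm o}$ be the even and odd parts of $Q_k$, evaluated at $\zeta_k$. The display gives $Q_k^{\rm o}-\zeta_k=-h_kQ_k^{\rm e}Q_k^{\rm o}$, and therefore
$$|Q_k^{\rm e}|\le|h_k|/2,\qquad|Q_k^{\rm o}-\zeta_k|\le h_k^2/2.$$
Also $\mathbb E[Q_k^{\rm e}\mid X_k]=h_k/3$.

*The null maximiser.* Let $\hat u$ maximise $\sum_k\zeta_k\sin\langle X_k,u\rangle-\operatorname{pen}(u)$, and put $g_k=\langle X_k,\hat u\rangle$. The objective is unchanged when $\zeta$ and $u$ are both negated, so we can choose $\hat u$ to be odd in $\zeta$. The maximum is non-negative and has mean $\mathbb E_\nu f_a$. Lemma 10 therefore gives
$$\mathbb E_\nu f_a+\mathbb E\operatorname{pen}(\hat u)\lesssim\Lambda/K^2,\qquad\mathbb E\|\hat u\|^2\lesssim K^{-2}. \tag{6}$$
For fixed $u$ we have $\mathbb E(1-\cos\langle X_k,u\rangle)\le\|u\|^2/2$. Symmetrisation, Lemma 10 and $d_a\le n$ yield
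$$\mathbb E\sum_k(1-\cos g_k)\le\tfrac n2\mathbb E\|\hat u\|^2+\mathbb E\operatorname{pen}(\hat u)+C\Lambda/K^2\lesssim n/K. \tag{7}$$

*Shifting the maximiser.* Let $v=\mu_T/\|\mu_T\|$ and $\xi_k=\langle X_k,v\rangle$. The condition on $T$ gives $a\sqrt n\|v\|_1\le n\|\mu_T\|/12$.

First suppose $d\le n^3$ and $d_a\le c_1n$. Evaluate the objective under $P$ at $\hat u+\tau v$, and average over $\zeta\mapsto-\zeta$. This gives
$$\Delta(f_a)\ge\mathbb E\sum_kQ_k^{\rm e}\cos g_k\sin(\tau\xi_k)-\mathbb E\sum_ke_k\sin g_k-\frac{n\tau\|\mu_T\|}{12}-\Lambda\tau^2,$$
where $e_k=\zeta_k-Q_k^{\rm o}\cos(\tau\xi_k)$.

Without the factor $\cos g_k$, the first term is at least $n\tau\|\mu_T\|/3-Cnr\tau^3$. By (7), Cauchy–Schwarz and $\|h\|_{L^4}\lesssim r$, restoring that factor costs $O(nr\tau K^{-1/2})$.

The variable $e_k$ is conditionally symmetric, with $|e_k|\le h_k^2+\tau^2\xi_k^2$. Lemma 10 applied to $e_k/(r^2+\tau^2)$, together with (6), bounds the second term by $C(r^2+\tau^2)\Lambda/K^2$.

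Hence, for $\tau$ below a small constant $\tau_0$ and $K$ large,
$$\Delta(f_a)\ge c_0nr\tau/10-2\Lambda\tau^2-Cr^2\Lambda/K^2.$$
Take $\tau=\tau_0\wedge\{c_0nr/(40\Lambda)\}$, so that the first two terms sum to at least $c_0nr\tau/20$. We have $r^2\Lambda/K^2\le\min\{nr/K,\ c_1n^2r^2/\Lambda\}$. The last term is therefore absorbed when $K$ is large and $c_1$ is small, which proves the claim.

If $d_a=1$, evaluate the objective under $P$ at the deterministic point $\tau v$. The same calculation gives $\mathbb E_Pf_a\ge c_0nr\tau/20$, while $\mathbb E_\nu f_a\lesssim\sqrt n$ by (6). ∎

## Appendix B Technical details of the fixed-point tests

### B.1 Regular datasets

Throughout this appendix, $c_1n\le d\le n^3$ and $q\le\log_2n$. Under an *interpolating law* the records are independent, $Z_1\sim\nu$, and $Z_k\sim(1+\lambda_bh)\nu$ for $k\in B_b\setminus\{1\}$, where $\lambda\in[0,1]^q$. All estimates are uniform in $\lambda$.

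Fix a large absolute constant $A$, and call an event *likely* if its probability is at least $1-Cn^{-A}$. The moments needed below are bounded by powers of $n$ that do not depend on $A$. Contributions from outside a likely event are therefore $O(n^{-10})$. We call them *negligible* and omit them from displays. They account for the term $+1$ in Proposition 8.

Since $\Phi$ is affine in $w_1Z_1$, we can write
$$\Phi(w)=\Phi(w)|_{w_1=0}+w_1\langle Z_1,u(w)\rangle,$$
where $u$ depends on neither $w_1$ nor $Z_1$. Define the $(n-1)\times d$ matrix $U$ by $U(w)v=\nabla_{w_2,\dots,w_n}\langle v,u(w)\rangle$. For $\xi\in\mathbb R^n$, let
$$\|\xi\|_Z:=\|\xi\|+\max_b\Big\|\sum_{k\in B_b}\xi_kZ_k\Big\|_\infty.$$
For $\omega\le1/4$, call the data *$\omega$-regular* if, for all $w\in[-2,2]^n$ and all $\xi,b,j,k$:

- **(R1)** $\|\nabla^2\Phi(w)\|\le\omega$ and $\|U(w)\|\le\omega/\sqrt n$;
- **(R2)** $\|\nabla^3\Phi(w)[\xi,\cdot,\cdot]\|\le\sqrt{(\log n)/n}\,\|\xi\|_Z$;
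- **(R3)** $\sum_{l\in B_b}Z_{lj}^4\le Cn_0$, $|Z_{kj}|\le C\sqrt{\log n}$ and $\|Z_k\|_8^8\le Cd$.

Let $\mathcal E$ be this event. Let $\mathcal E_0\supseteq\mathcal E$ be the event that $(0,Z_2,\dots,Z_n)$ is $\omega$-regular. Neither event depends on $y$. Negating the $Z_k$ in one block preserves both events and the fixed point $w$, and it negates $g$ and $f$.

We use the following consequence of Hsu et al. (2012). If $V$ is centred with $\|V\|_{\psi_2}\lesssim1$ and $v$ is fixed, then with probability at least $1-e^{-x}$,
$$\|v\circ V\|\lesssim\|v\|+\sqrt x\,\|v\|_\infty. \tag{8}$$
Let $V_{(1)}^2\ge V_{(2)}^2\ge\cdots$ be the ordered squared coordinates. A union bound over indicator vectors $v$ shows that, with probability at least $1-e^{-x}$,
$$\textstyle\sum_{j\le l}V_{(j)}^2\lesssim l\log(ed/l)+x\quad\text{for all }l. \tag{9}$$

Condition (R3) is likely. Its first part follows from Rosenthal's inequality and its second from sub-Gaussian tails. The third follows from (9) with $x\asymp\log n$, which gives $V_{(l)}^2\lesssim\log(ed/l)+x/l$.

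### B.2 Variance bounds and normal approximation

Call a function $G$ of $(Z_k,y_k)_{k\ge2}$ *removable* if it has three properties:

- it vanishes off $\mathcal E_0$;
- it is smooth in $y$, and it and its first two derivatives are bounded by a fixed power of $n$;
- on $\mathcal E_0$, it does not depend on $Z_k$ when $y_k=0$.

Derivatives of such functions are taken with respect to $y$.

**Lemma 11.** *Let $G$ be removable.*

*(a) $\operatorname{Var}G\le3\,\mathbb E\|\nabla G\|^2$.*

*(b) If negating the $Z_k$ in some block negates $G$, then $|\mathbb EG|\lesssim\sqrt{n_0}\,r\sup_\lambda\|\nabla G\|_{L^2}$.*

*(c) Suppose $G$ is symmetric within blocks. Let $N$ be Gaussian with the same mean and variance, and let $J_k$ be the set of indices $l\ge k$ in the block of $k$. If $|\phi''|,|\phi'''|\lesssim1$, then*
$$|\mathbb E\phi(G)-\mathbb E\phi(N)|\lesssim\sum_k\Big\{\|\partial_kG\|_{L^4}^3+|J_k|^{-1/2}\|\partial_kG\|_{L^4}\|\nabla^2G\|_{L^4}\Big\}.$$

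*Proof.* (a) Let $G^{(k)}$ be $G$ with record $k$ resampled. To pass from $G$ to $G^{(k)}$, lower $y_k$ to zero, resample $Z_k$, and raise $y_k$ to its new value. The middle step is negligible. Each of the other two is bounded by $\int_0^1|\partial_kG|\,dy_k$. Since $y_k$ is uniform,
$$\|G-G^{(k)}\|_{L^p}\le2\|\partial_kG\|_{L^p},\qquad p\in\{2,4\}. \tag{10}$$
The Efron–Stein inequality gives (a). This argument applies to any smooth function for which the middle step is negligible.

(b) Let $B_b$ be the block in question. The mean vanishes at $\lambda_b=0$. Its derivative in $\lambda_b$ is the covariance of $G$ with the score $\sum_kh(Z_k)/\{1+\lambda_bh(Z_k)\}$, summed over $B_b\setminus\{1\}$. The score has variance at most $2n_0r^2$, so (a) applies.

(c) Let $\mathcal F_k$ be generated by the records up to $k$. Put $M_k=\mathbb E[G\mid\mathcal F_k]-\mathbb E[G\mid\mathcal F_{k-1}]$ and $V_k=\mathbb E[M_k^2\mid\mathcal F_{k-1}]$. By (10), $\|M_k\|_{L^4}\le2\|\partial_kG\|_{L^4}$.

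Replace the $M_k$ by independent $N(0,\mathbb EV_k)$ variables, starting from the last. By Taylor's theorem, the total error is at most a constant times $\sum_k(\|M_k\|_{L^4}^3+\sqrt{\operatorname{Var}V_k})$. It remains to bound $\operatorname{Var}V_k$.

Condition on $\mathcal F_{k-1}$, and regard $M_k$ and $\bar G=\mathbb E[G\mid\mathcal F_k]$ as functions of $(Z_k,y_k)$. For $l<k$,
$$\partial_lV_k=2\mathbb E[M_k\,\partial_l\bar G\mid\mathcal F_{k-1}].$$
Write $\partial_l\bar G(Z_k,y_k)=\partial_l\bar G(Z_k,0)+\int_0^{y_k}\partial_k\partial_l\bar G$. The first term does not depend on $Z_k$, up to a negligible error, so it is orthogonal to $M_k$. Set $\psi(z,x)=\int_x^1M_k(z,x')\,dx'$. Fubini's theorem gives
$$\partial_lV_k=2\mathbb E[\psi(Z_k,y_k)\,\partial_k\partial_lG\mid\mathcal F_{k-1}].$$
By symmetry, record $k$ on the right may be replaced by any record in $J_k$. Averaging over these choices,
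$$\partial_lV_k=\frac2{|J_k|}\mathbb E[(\nabla^2G\,\boldsymbol\psi)_l\mid\mathcal F_{k-1}],\qquad\boldsymbol\psi_{k'}:=\psi(Z_{k'},y_{k'})\mathbb 1\{k'\in J_k\}.$$
Since $\mathbb E[\|\boldsymbol\psi\|^2\mid\mathcal F_{k-1}]\le|J_k|V_k$, Cauchy–Schwarz yields
$$\mathbb E\|\nabla V_k\|^2\le4|J_k|^{-1}\|\nabla^2G\|_{L^4}^2\|M_k\|_{L^4}^2.$$
Resampling $Z_l$ at $y_l=0$ changes $G$ negligibly in $L^4$, and hence $V_k$ negligibly in $L^2$. So the proof of (a) applies to $V_k$, which finishes the argument. ∎

### B.3 The mean of the fixed-point statistic

Unless it is said to range over the cube, $(w,g)$ now denotes the solution of (2) on the indices $k\ge2$ with record 1 deleted. Functions of it are set to zero off $\mathcal E_0$. Let $H$ be the corresponding Hessian of $\Phi$ at $w$, and let $D=\operatorname{diag}(y\circ\sin g)$. Differentiating (2) gives
$$W:=\partial w/\partial y=(I+DH)^{-1}\operatorname{diag}(\cos g),\qquad\|W\|\le2.$$
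Blockwise oddness gives $\nabla\Phi(0)=0$ and $u(0)=0$. Thus (R1) implies
$$\|w-y\|\le\|g\|\le\omega\sqrt n,\qquad\|u(w)\|\le\omega. \tag{11}$$

**Lemma 12.** *Suppose $\mathcal E$ is likely, and let $S_b=n_0^{-1/2}\sum_{k\in B_b\setminus\{1\}}(w_k-y_k)Z_k$. Then $\operatorname{Var}\langle v,S_b\rangle\lesssim q\omega$ for every unit vector $v$, and $\|\mathbb ES_b\|^2\lesssim q\omega n_0r^2$.*

*Proof.* The gradient of $\langle v,S_b\rangle$ is $(W-I)^\top x$, where $x_k=n_0^{-1/2}\langle v,Z_k\rangle\mathbb 1\{k\in B_b\}$. We have $\|W-\operatorname{diag}(\cos g)\|\le2\omega$. Since $(1-\cos g_k)^4\le4g_k^2$, we also have $\|(1-\cos g)\circ x\|^2\le2\|x\|_4^2\|g\|$.

Now $\mathbb E\|x\|^2\lesssim1$ and $\mathbb E\|x\|_4^2\lesssim n_0^{-1/2}$. By (11), the squared gradient has mean $O(q\omega)$. Apply Lemma 11(a) and (b). ∎

**Lemma 13.** *Suppose $\mathcal E$ is likely and $\mathbb E\|u(y)\|^2\le n^3$. Put $\bar u=\mathbb E[u(w)\mathbb 1_{\mathcal E_0}]$ and $\bar u^\circ=\mathbb E[u(y)\mathbb 1_{\mathcal E_0}]$. Then*
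$$|\Delta(\hat f)-\mathbb E_P\Phi(y)|\lesssim n_0\sup_\lambda\big\{|\langle\mu,\bar u-\bar u^\circ\rangle|+\omega^2r\|\bar u\|\big\}+r\sqrt n\log n+1.$$

*Proof.* Write $z=Z_1$, evaluate $U$ at $w$, and define
$$G=\langle z,u(w)\rangle,\qquad p=(I+HD)^{-1}Uz,\qquad\Omega=\langle Uz,Dp\rangle.$$
Here $G$ is the influence of record 1 before it is inserted, and $\Omega$ measures the feedback from inserting it.

*Step 1: interpolation.* Give all of $B_1$ the law $(1+\lambda_1h)\nu$, and give the other blocks the law $P$. By oddness, the mean of $\hat f$ is negligible at $\lambda_1=0$, and so is $\mathbb E_\nu\hat f$. By symmetry within $B_1$, the derivative of the mean in $\lambda_1$ is $n_0\mathbb E[h(z)\hat f]$, taken under an interpolating law. The same reasoning applies to $\Phi(y)$. Hence
$$\Delta(\hat f)=n_0\int_0^1\mathbb E[h(z)\hat f]\,d\lambda_1,\qquad\mathbb E_P\Phi(y)=\frac{n_0}2\int_0^1\langle\mu,\bar u^\circ\rangle\,d\lambda_1. \tag{12}$$
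Since $\mathbb Eh(z)=0$, we may subtract $\hat f(\mathcal D_{-\{1\}})$ from $\hat f$. Let $g_1^*(x)$ be the first coordinate of $g$ in the full solution of (2) at $y_1=x$. Integrating (3) and averaging over $y_1$ gives
$$\mathbb E[h(z)\hat f]=\mathbb E\Big[h(z)\mathbb 1_{\mathcal E}\int_0^1(1-x)\sin g_1^*(x)\,dx\Big]. \tag{13}$$

*Step 2: derivative bounds.* Let $\mathbf e_1$ be the first basis vector, and pad vectors indexed by $k\ge2$ with a zero. Set
$$\Xi=\|p\|_\infty+\sqrt{(\log n)/n}\,(\|\mathbf e_1\|_Z+\|Dp\|_Z).$$
On $\mathcal E_0$, the vector $p$ is the image of $z$ under a matrix that is independent of $z$ and has norm at most $2\omega/\sqrt n$. Conditionally on the other records, each $p_k$ is therefore sub-Gaussian at scale $n^{-1/2}$. By (R3), each $\sum_{k\in B_b}(Dp)_kZ_{kj}$ is sub-Gaussian at scale 1.

On $\mathcal E$, the vector $Uz$ is a column of the full Hessian. So $\|p\|\le2\omega$ and $|\Omega|\le2\omega^2$. Taking maxima over polynomially many sub-Gaussian variables,
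$$\|\Xi\mathbb 1_{\mathcal E}\|_{L^4}\lesssim n^{-1/2}\log n.$$

We claim that
$$\nabla G=(\cos g)\circ p,\qquad\text{and on }\mathcal E,\qquad\|\nabla^2G\|+\|\nabla\Omega\|\lesssim\Xi. \tag{14}$$
The first identity is $\nabla G=W^\top Uz$. For the second, let dots denote derivatives in $y$ along a unit vector $a$. Then $\|\dot w\|$, $\|\dot g\|$ and the Frobenius norm of $\dot D$ are $O(1)$. Differentiating (2) twice gives
$$(I+DH)\ddot w=-2a\circ\sin g\circ\dot g-y\circ\cos g\circ\dot g^2-D\,\nabla^3\Phi[\dot w,\dot w,\cdot].$$
It follows that
$$\ddot G=\nabla^3\Phi[\mathbf e_1-Dp,\dot w,\dot w]-\langle p,\ 2a\circ\sin g\circ\dot g+y\circ\cos g\circ\dot g^2\rangle.$$
Differentiating $\Omega=(Uz)^\top D(I+HD)^{-1}Uz$ gives
$$\dot\Omega=\nabla^3\Phi[2\mathbf e_1-Dp,Dp,\dot w]+p^\top\dot Dp.$$
By (R2), every term in the last two displays is $O(\Xi)$. This proves (14).

*Step 3: inserting record 1.* Work on $\mathcal E$, and let $(w_1^*,w^*)$ be the full solution at $y_1=x$. The vector $\xi=\mathbf e_1-Dp$ satisfies $\nabla^2\Phi(0,w)\xi=(-\Omega,p)$. The point $(0,w)+w_1^*\xi$ lies in $[-2,2]^n$. By (R2), with an error in Euclidean norm,
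$$\nabla\Phi\big((0,w)+w_1^*\xi\big)=(G-w_1^*\Omega,\ g+w_1^*p)+O(\Xi).$$
Also $y\circ\cos(g+w_1^*p)=w-w_1^*Dp+O(\|p\|_\infty)$.

Thus, with $w_1^*$ held fixed, $w-w_1^*Dp$ solves the last $n-1$ equations of (2) up to $O(\Xi)$. By contraction, it lies within $O(\Xi)$ of $w^*$. Since $w_1^*=x\cos g_1^*$, we obtain
$$g_1^*+x\,\Omega\cos g_1^*=G+O(\Xi). \tag{15}$$

For fixed $z$ with $\|z\|\le n^2$, which is likely, both $G$ and $\Omega$ are removable. For $\Omega$, note that the $k$th row and column of $D(I+HD)^{-1}$ vanish when $y_k=0$.

Let $\bar\Omega(z)$ be $\mathbb E[\Omega\mid z]$ clipped to $[-2\omega^2,2\omega^2]$. It is an even function of $z$. By (14) and Lemma 11(a), we may replace $\Omega$ by $\bar\Omega(z)$ in (15) at an $L^2$ cost of $O(n^{-1/2}\log n)$.

For $|b|\le1/2$, let $\chi_b$ be the inverse of $\zeta\mapsto\zeta+b\cos\zeta$. Let $\Psi_z$ be the odd part of
$$\zeta\mapsto\int_0^1(1-x)\sin\chi_{x\bar\Omega(z)}(\zeta)\,dx.$$
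Its first three derivatives are bounded, and $\Psi_z'(\zeta)=\frac12\cos\zeta+O(\omega^2)$. The even part contributes nothing to (13), because negating $z$ negates $h(z)$ and $G$ and preserves $\bar\Omega(z)$. Hence
$$\mathbb E[h(z)\hat f]=\mathbb E[h(z)\Psi_z(G)]+O(rn^{-1/2}\log n).$$

*Step 4: normal approximation.* Apply Lemma 11(c) conditionally on $z$. Averaged over $z$, (14) gives $\|\partial_kG\|_{L^4}\lesssim n^{-1/2}$ and $\|\nabla^2G\|_{L^4}\lesssim n^{-1/2}\log n$. Also $\sum_k|J_k|^{-1/2}\le2\sqrt{qn}$. By Hölder's inequality and $\|h\|_{L^4}\lesssim r$, replacing $G$ by a Gaussian $N$ with the same conditional mean and variance costs $O(r\sqrt{q/n}\log n)$.

The conditional mean is $\langle z,\bar u\rangle$. Since $\Psi_z$ is odd, it has mean zero under the centred Gaussian. Integrating $\Psi_z'$ along the shift gives
$$\mathbb E[\Psi_z(N)\mid z]=\langle z,\bar u\rangle\big\{\tfrac12+O(\omega^2+\mathbb E[G^2\mid z])\big\}.$$
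By (11), $\|G\|_{L^8}\lesssim\omega$. Another application of Hölder's inequality yields
$$\mathbb E[h(z)\hat f]=\tfrac12\langle\mu,\bar u\rangle+O\big(\omega^2r\|\bar u\|+r\sqrt{q/n}\log n\big).$$
Substitute this into (12), and use $n_0\sqrt q\le n$. ∎

### B.4 Proof of Proposition 8(a)

Let $\mathbf Z_b$ be the data matrix of block $b$. A net argument shows that $\|\mathbf Z_2\|\lesssim\sqrt d$ is likely. Given such a $\mathbf Z_2$ and unit vectors $a,a'$, the variable $a^\top\mathbf Z_1\mathbf Z_2^\top a'$ has mean $O(\sqrt{nd})$ and is sub-Gaussian at scale $\sqrt d$. A second net argument shows that $\|\mathbf Z_1\mathbf Z_2^\top\|\lesssim\sqrt{nd}$ is likely.

Thus (R1) holds for (4) with $\omega=C/K'$, and (R2) is trivial. The moment condition of Lemma 13 is immediate.

Put $\Lambda=K'\sqrt{nd}$. Then $\mathbb E_P\Phi(y)=n_0^2\|\mu\|^2/(4\Lambda)$, $\|\bar u^\circ\|\le n_0r/\Lambda$, and $u(w)-u(y)=\sqrt{n_0}\,S_2/\Lambda$. By Lemma 12, the first error term in Lemma 13 is $O(\sqrt\omega\,n_0^2r^2/\Lambda)$. Since $\|\mu\|\ge c_0r$, it is absorbed for large $K'$. ∎

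### B.5 Proof of Proposition 8(b)

Write
$$\eta=\kappa^q,\quad\alpha=\eta^{-1/4}\sqrt{n/d},\quad m=\sqrt{n_0}\,\mu,\quad\theta=\sqrt{n_0}\,r,\quad x_{kj}=\kappa Z_{kj}/\sqrt{n_0}.$$
The hypotheses give $n\le\eta^2d$, $\eta\ge1/n$ and $q\le\log_2n$. We write $a\lessapprox b$ if $a\le C^q\kappa^{-C}b$. Once $q_0$ is large and $\kappa_0$ is small, such a factor is absorbed by any fixed positive power of $\eta$.

We work on (R3). For small $\kappa_0$, every sub-product of $\Pi_{bj}$ then has modulus at most 2 on the cube.

*Step 1: concentration.* Call a random vector *standard* if it is the sum of a centred vector with $\psi_2$ norm $O(1)$ and a vector of length $O(\sqrt n)$. Let $V$ be standard and $v$ fixed. By (8) and (9), for any constant $A'$, the following hold with probability at least $1-e^{-A'n}$:
$$|\langle v,V\rangle|\lesssim\sqrt n\|v\|,\qquad\|v\circ V\|\lesssim\|v\|+\sqrt n\|v\|_\infty, \tag{16}$$
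$$\textstyle\sum_{j\le n}V_{(j)}^2\lesssim n\log(ed/n),\qquad\sum_{j>n}V_{(j)}^8\lesssim d. \tag{17}$$
We take $A'$ large enough for the union bounds over $C^n$ points below.

For $\|a\|\le1$, the vector $V_a=\sum_ka_kZ_k$ is standard. For fixed $w$ in the cube, telescoping gives
$$\operatorname{Im}\Pi_{bj}(w)=\sum_{k\in B_b}w_kx_{kj}\operatorname{Re}\Pi_{bj}^{<k},$$
where $\Pi_{bj}^{<k}$ is the product over earlier indices. Let $I_{bj}(w)$ be this sum with the real parts clipped to $[-2,2]$. Clipping changes nothing on (R3).

The vector $I_b(w)$ is a martingale sum that is sub-Gaussian at scale $\kappa$, plus a drift whose $j$th coordinate is at most $4\kappa|m_j|$ in modulus. So $I_b(w)/\kappa$ is standard, and these vectors are independent across blocks.

Let $\Theta(w)$ be an entrywise product of the $I_b(w)$ over at least $q-4$ blocks. Applying (16) one block at a time gives
$$\|v\circ\Theta\|\lessapprox\eta\|v\|+\sqrt n\|v\|_\infty. \tag{18}$$
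In particular $\|\Theta\|\lessapprox\eta\sqrt d$. Since $\|\Theta\|_\infty\le2^q$, also $\|\Theta\|_4\lessapprox\eta^{1/2}d^{1/4}$.

*Step 2: derivatives of one product.* Let $\tilde x_k=\mathrm ix_{kj}/(1+\mathrm iw_kx_{kj})$. For vectors $a^1,\dots,a^l$, define
$$T(a^1,\dots,a^l)=\sum_{k\in B_b}a_k^1\cdots a_k^l\,\tilde x_k^l.$$
A directional derivative of $\Pi_{bj}$ of order at most three equals $\Pi_{bj}$ times a linear combination of products of these sums, one product for each partition of the directions.

Take $a,a',\xi$ each supported in one block, with $\|a\|,\|a'\|,\|\xi\|_Z\le1$. Put
$$Y_j=1+V_{aj}^2+V_{a'j}^2+\sum_k(a_k^2+a_k'^2)Z_{kj}^2.$$
We have $|\tilde x_k|\le|x_{kj}|$ and $|\tilde x_k-\mathrm ix_{kj}|\le2x_{kj}^2$. So (R3) and Cauchy–Schwarz give
$$\sqrt{n_0}\,|T(a)|\lesssim|V_{aj}|+\|a\|,\qquad\sqrt{n_0}\,|T(\xi)|\lesssim1, \tag{19}$$
$$n_0|T(a,a')|\le Y_j,\qquad n_0|T(a,\xi)|\lesssim\sqrt{Y_j\log n},\qquad n_0^{3/2}|T(a,a',\xi)|\lesssim Y_j\sqrt{\log n}.$$

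*Step 3: regularity.* Derivatives of $\Phi$ and $u$ are affine in each $w_k$, so their norms are largest at one of the $2^n$ vertices of the cube. Splitting directions by block costs a factor $q^3$. It then suffices to take each direction from a $1/6$-net of its unit ball, of size at most $13^n$. The net for $\xi$ depends only on the data in its own block.

Fix a vertex and the directions. Choose a spare block $b_*$ that carries no direction. The derivative of $\Phi$ has the form
$$\alpha\sum_j\Upsilon_j\Theta_jI_{b_*j},$$
where $\Upsilon$ comes from the differentiated blocks and $\Theta$ from the remaining ones. By Step 2, $|\Upsilon_j|\lessapprox Y_j/n$ for second derivatives. Third derivatives carry an extra factor $\sqrt{(\log n)/n}$.

Let $J$ consist of the $n$ largest coordinates of $|V_a|$ and those of $|V_{a'}|$. By (17), the last part of (R3) and Hölder's inequality,
$$\|Y_J\|_1\lesssim n^{3/4}d^{1/4},\qquad\|Y_{J^c}\|_4\lesssim d^{1/4}.$$
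Bound the sum over $J$ termwise. For the sum over $J^c$, apply the first bound of (16) to $I_{b_*}$, conditionally on the other blocks. For second derivatives this gives
$$\Big|\alpha\sum_j\Upsilon_j\Theta_jI_{b_*j}\Big|\lessapprox\frac\alpha n\big(n^{3/4}d^{1/4}+\sqrt n\,d^{1/4}\|\Theta\|_4\big)\lessapprox\frac\alpha n\sqrt{nd\eta}=\eta^{1/4}.$$
For third derivatives the bound is $\eta^{1/4}\sqrt{(\log n)/n}$.

Next, $u_j=\alpha\kappa n_0^{-1/2}\operatorname{Re}\Pi_{1j}\prod_{b\ge2}I_{bj}$, evaluated at $w_1=0$. For a unit vector $a$ in one block, take a spare block other than $B_1$. Then
$$\partial_au_j=\alpha\Upsilon_j\Theta_jI_{b_*j},\qquad|\Upsilon_j|\lessapprox(1+|V_{aj}|)/n.$$
By (16) and (18), for fixed $v$,
$$\|v\circ\Upsilon\circ\Theta\|\lessapprox(\eta\|v\|+\sqrt n\|v\|_\infty)/n. \tag{20}$$
Taking $v=(1,\dots,1)$ gives $\|U\|\lessapprox\eta^{3/4}/\sqrt n$.

Hence $\mathcal E$ is likely, with $\omega=C^q\kappa^{-C}\eta^{1/4}\le1/4$. Independence gives $\mathbb E|\Pi_{bj}(y)|^2\le2$, so $\mathbb E\|u(y)\|^2\le\alpha^2d\,2^q\le n^3$. Lemmas 12 and 13 therefore apply.

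*Step 4: $U$ in a fixed direction.* Fix $v\in\mathbb R^d$ and an integer $N\ge n$. Now let $J$ index the $N\wedge d$ largest coordinates of $|v|$, so that $\|v_{J^c}\|_\infty\le\|v\|/\sqrt N$.

Bound $\langle v_{J^c},\partial_au\rangle$ by applying the first bound of (16) to the spare block, followed by (20). For $\langle v_J,\partial_au\rangle$, use Cauchy–Schwarz and the likely bound $O(\sqrt N)$ on the norm of the submatrix $(Z_{kj})_{j\in J}$. On a likely event, for every $w$ in the cube, we get
$$\|U(w)v\|\lessapprox\frac\alpha{\sqrt n}\Big\{\big(\eta+\sqrt{n/N}\big)\|v\|+\sqrt{N/n}\,\max_\Theta\|v\circ\Theta(w)\|\Big\}. \tag{21}$$
The maximum is over at most $q$ products, one for each block that may carry $a$.

With $N=n$, this reads $\|U(w)v\|\lessapprox\alpha\|v\|/\sqrt n$. At the fixed point, $\langle v,u(w)\rangle$ has gradient $W^\top U(w)v$ and is odd under negation of $B_2$. Lemma 11(b) gives $\|\bar u\|\lessapprox\alpha\theta/\sqrt n$. Hence
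$$n_0\omega^2r\|\bar u\|\lessapprox\eta^{1/2}\alpha\theta^2. \tag{22}$$

*Step 5: the effect of reweighting.* Apply (19) along the segment from $y$ to the fixed point $w$, and use (11). This gives $|\Pi_{bj}(w)-\Pi_{bj}(y)|\lessapprox|S_{bj}|+\omega$. Set $e_j=\sum_b|\mathbb ES_{bj}|$. By Lemma 12, with norms taken on $\mathcal E_0$,
$$\|\Pi_{bj}(w)-\Pi_{bj}(y)\|_{L^2}\lessapprox\eta^{1/8}+e_j,\qquad\|e\|\lessapprox\eta^{1/8}\theta. \tag{23}$$
We split $n_0\langle\mu,\bar u-\bar u^\circ\rangle=\sqrt{n_0}\langle m,\bar u-\bar u^\circ\rangle$ according to the size of $m_j$.

By (23) and $\|m\|\le\theta$, the coordinates with $|m_j|\ge1$ contribute
$$\lessapprox\alpha\sum_{|m_j|\ge1}|m_j|(\eta^{1/8}+e_j)\lessapprox\eta^{1/8}\alpha\theta^2.$$

Let $v$ be the restriction of $m$ to the other coordinates. For these, $\|I_{bj}(y)\|_{L^2}\lesssim\kappa$, so $\|\Theta_j(y)\|_{L^2}\lessapprox\eta$ by independence. By (23) and $\|v\|_\infty\le1$, both $v\circ\Theta(y)$ and $v\circ\Theta(w)$ have $L^2$ norm $\lessapprox\eta^{1/8}\theta$.

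Take $N=\lceil n\eta^{-1/8}\rceil$ in (21). Then $U(y)v$ and $U(w)v$ have $L^2$ norm $\lessapprox\eta^{1/16}\alpha\theta/\sqrt n$. Apply Lemma 11(b) to $\langle v,u(y)\rangle\mathbb 1_{\mathcal E_0}$ and to $\langle v,u(w)\rangle$. Adding the two contributions,
$$n_0|\langle\mu,\bar u-\bar u^\circ\rangle|\lessapprox\eta^{1/16}\alpha\theta^2. \tag{24}$$

*Step 6: the signal.* By independence,
$$\mathbb E_P\Phi(y)=\alpha\sum_j\Big\{\operatorname{Im}\Big(1+\frac{\mathrm i\kappa m_j}{2n_0}\Big)^{n_0}\Big\}^q.$$
Every term is non-negative because $q$ is even. If $1\le\kappa|m_j|<2$, the complex power has modulus at least 1, and its argument has absolute value in $[\arctan\frac12,1]$. That term is therefore at least $3^{-q}$.

So $\mathbb E_P\Phi(y)\ge3^{-q}\kappa^3\alpha\theta^2$. For large $q_0$ and small $\kappa_0$, the errors (22) and (24) contribute at most half of this to Lemma 13. Finally,
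$$\tfrac12\,3^{-q}\kappa^3\alpha\theta^2\ge\kappa^{-q/8}nr^2\sqrt{n/d}.\qquad∎$$

## Appendix C Technical details of the response marginal test

*Proof of Proposition 9.* The statistic has sensitivity at most 2, and $\mathbb E\|\hat\pi-\mathbb E\hat\pi\|^2\le1/n$. By Chebyshev's inequality and the Laplace tail, it suffices to prove
$$\min_{a\in\Gamma}\|\mathbb E\hat\pi-\pi(\vartheta(a))\|\gtrsim\|\beta\|^2\wedge1. \tag{25}$$

Fix $a\in\Gamma$ and let $\eta_0=\vartheta(a)$. Let $\bar y_1<\bar y_2<\bar y_3$ be the conditional means of $Y$ on the three intervals under $\eta_0$. Define $\psi$ to equal $b_l/\pi_l(\eta_0)$ on $I_l$, where
$$(b_1,b_2,b_3)=(\bar y_3-\bar y_2,\ \bar y_1-\bar y_3,\ \bar y_2-\bar y_1).$$
Under $\eta_0$, the function $\psi$ is orthogonal to $1$ and $Y$. Its values have signs $(+,-,+)$ and are continuous in $a$.

A strictly convex function $\chi$ minus its chord through the two cut points has the same sign pattern. Hence $\mathbb E_{\eta_0}[\psi\chi]>0$. Take $\chi(y)=e^{(\eta-\eta_0)y}$, and then $\chi(y)=y^2$. It follows that $\eta\mapsto\mathbb E_\eta\psi$ is positive for $\eta\ne\eta_0$, and has a double zero at $\eta_0$ with positive second derivative.

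As $\eta$ tends to the upper end of the parameter space, $\pi_3(\eta)\to1$. To see this, let $y_2$ be the upper cut point and integrate $e^{\eta(y-y_2)}$ against the base measure. The integral over $I_1\cup I_2$ decreases in $\eta$, while the integral over $I_3$ diverges. At a finite endpoint, the divergence holds because the natural parameter space is open. Likewise $\pi_1(\eta)\to1$ at the lower end.

By compactness of $\Gamma$, we conclude that $\mathbb E_\eta\psi\gtrsim(\eta-\eta_0)^2\wedge1$, uniformly in $a$ and $\eta$. The conditions on $\vartheta$ give $|\vartheta(a')-\vartheta(a)|\gtrsim|a'-a|\wedge1$ for all real $a'$. With $X'$ an independent copy of $X$,
$$\|\mathbb E\hat\pi-\pi(\eta_0)\|\gtrsim\mathbb E\psi(Y)\gtrsim\mathbb E[(\gamma-a+X^\top\beta)^2\wedge1]\ge\tfrac14\mathbb E[\{(X-X')^\top\beta\}^2\wedge1].$$
The Paley–Zygmund inequality now gives (25). ∎

## Appendix D Proof of the upper bounds

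Apply Lemma 5 to the following family, which does not depend on $s$:

- $f_a$ for all integers $a\ge0$, with $x=1+a$;
- $\hat f_{\rm dense}$, with $x=1$;
- $\hat f_{q,\kappa}$ for even $q\ge q_0$ and powers of two $\kappa\le\kappa_0$ such that $n\kappa^{-2q}\le d\le n^3$, with $x=q+\log(1/\kappa)$.

**Lemma 14.** *Suppose $\rho\log(en)\le c$, and let $P$ be an $s$-alternative for which $L:=r/\rho$ exceeds a large constant. Then some statistic in the family meets the gap condition of Lemma 5.*

*Proof.* Let $R=\sqrt{dt}/s$. The remainder terms in Propositions 6 and 8 are $O(\sqrt n)$ and $O(L\sqrt n)$ respectively.

*Dense case: $R\le1$.* Here $nr^2\gtrsim L^2(\sqrt{dt}+t)$, and $d\le n^3$ because $\rho\le1$. If $d\le c_1n$, Proposition 6 gives $\Delta(f_0)\gtrsim L\sqrt{nt}$. Otherwise Proposition 8(a) gives $\Delta(\hat f_{\rm dense})\gtrsim L^2\sqrt{nt}$.

*Sparse case: $R>1$.* Put $b=\log(2R)$. Then
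$$nr^2\ge L^2(sb/2+t),\qquad nr^2/\sqrt d\gtrsim L^2\sqrt t/R. \tag{26}$$
Define the following integers:

- $q$ is the least even integer that is at least $q_0+16\log R$;
- $a_1$ is the least non-negative integer with $c_2a_1^2\ge4\log R$;
- $a_2$ is the least non-negative integer with $d_{a_2}\le c_1n$ if $d\le n^3$, and with $d_{a_2}=1$ if $d>n^3$.

Set $a=a_1\vee a_2$. We have $q+a_1^2\lesssim b$. If $d>n^3$, then $s\le n$ gives $R\ge d^{1/6}$, so $a_2^2\lesssim b$ as well.

Let $S$ be as in Definition 1, and let $C_2$ be a large constant. By (26), for large $L$, the coordinates of $S$ with $\sqrt n|\mu_j|\le C_2\sqrt b$ carry at most a quarter of $\|\mu_S\|^2$.

Suppose first that the coordinates of $S$ with $\sqrt n|\mu_j|\ge12a$ carry at least a quarter. Then Proposition 6 applies to $f_a$. We have $\sqrt n\,r\ge(L\sqrt t)\vee12a$, so $nr^2\gtrsim L(t+a)$. If $d_a>1$, then (26) and $a\ge a_1$ also give
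$$nr^2/\sqrt{d_a}\gtrsim L^2\sqrt t\,e^{c_2a^2/4}.$$
Hence $\Delta(f_a)\gtrsim\sqrt{Ln(t+a)}$, as required.

Otherwise, at least half of $\|\mu_S\|^2$ lies on coordinates with
$$C_2\sqrt b<\sqrt n|\mu_j|<12a.$$
For large $C_2$, this forces $d\le n^3$ and $a=a_2\ge2$. In particular $q\lesssim\log n$, so $n_0\ge n/(2q)$. Each of these coordinates then satisfies $1\le\kappa\sqrt{n_0}|\mu_j|<2$ for some power of two $\kappa\le\kappa_0$.

If every such $\kappa$ accounted for fewer than $\kappa^3n_0r^2$ coordinates, their total squared norm would be at most $\sum_\kappa4\kappa r^2\le8\kappa_0r^2$. This is less than $c_0^2r^2/2$ for small $\kappa_0$, a contradiction. So some $\kappa$ meets the counting condition of Proposition 8(b).

For this $\kappa$ we have $1/\kappa\le12a/\sqrt q$. By minimality of $a_2$, and for small $\kappa_0$,
$$d>c_1n\,e^{c_2(a-1)^2}\ge c_1n\exp\{c_2q/(576\kappa^2)\}\ge n\kappa^{-2q}.$$
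Proposition 8(b) therefore applies. Since $\kappa^{-q/16}\ge R$, (26) gives
$$\Delta(\hat f_{q,\kappa})\gtrsim L^2\kappa^{-q/16}\sqrt{nt}\gtrsim L^2\sqrt{n\{t+q+\log(1/\kappa)\}}.\qquad∎$$

*Proof of the upper bounds in Theorem 1.* Halving $n$ or $\epsilon$ changes $\rho_{\mathcal P}$ by at most a constant factor. By Lemmas 4, 5 and 14, the resulting test has risk at most $1/10$ against $\|\beta\|\ge C\rho$ whenever $\rho\log(en)\le c$. This settles linear regression and binary GLMs.

For non-binary GLMs, run this test and that of Proposition 9, each with budget $\epsilon/2$, and reject if either does. The type-I error is at most $1/10$. The component that attains the minimum in $\rho_{\mathcal P}$ has type-II error at most $1/20$. ∎

*Proof of the upper bound in Corollary 2.* Multiply each observation by an independent sign of mean $1/2$, and divide by $\sqrt2$. The result has a tilted law with $h(z)=\frac12\tanh(\sqrt2\langle\beta,z\rangle)$ and $\mu=\beta/(2\sqrt2)$. For $s$-sparse $\beta\ne0$, this is an $s$-alternative with $r\asymp\|\beta\|$. Lemmas 5 and 14 apply. ∎
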